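\documentclass[11pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\IS}{\mathbb{S}}
\newcommand{\IB}{\mathbb{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\AST}{A_{\mathrm{ST}}}
\newcommand{\Ric}{\mathrm{Ric}}
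\newcommand{\Sc}{\mathrm{Sc}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1.}\ }
\newenvironment{enum}{\begin{enumerate}[i)]}{\end{enumerate}}
\allowdisplaybreaks

\title[Local STCMC foliations]{Local space-time constant mean curvature foliations: existence without smallness and an Alexandrov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Metzger and Pe\~nuela Diaz attached a $1$-form $\AST$ to an initial data set. They constructed a foliation by spheres of constant space-time mean curvature (STCMC) around each non-degenerate zero of $\AST$ at which a smallness condition holds. We remove this condition, and also the curvature bound in their uniqueness and nonexistence results for foliations. We then ask whether the leaves are the only closed connected embedded STCMC hypersurfaces near the zero, with no assumption on area, curvature, topology or stability. The answer is yes if $\nabla\AST$, which need not be symmetric, has no positive real eigenvalue. It is no if $\nabla\AST$ has a positive eigenvalue of odd multiplicity.
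\end{abstract}

\maketitle

\section{Introduction and Results}

Huisken and Yau \cite{HY} located the center of mass of an isolated system by means of a foliation by spheres of constant mean curvature (CMC). These spheres do not see the tensor $k$ of an initial data set $(M,g,k)$. Cederbaum and Sakovich \cite{CS} therefore replaced them by surfaces of constant space-time mean curvature (STCMC). On such a surface $H^2-P^2$ is constant, where $H$ is the mean curvature and $P$ is the tangential trace of $k$. We refer to \cite{CeM} for a survey. This paper is about STCMC surfaces in a small neighborhood of a point.

Throughout, $(M,g)$ is a smooth Riemannian manifold of dimension $n+1\ge3$ and $k$ is a smooth symmetric $2$-tensor. A \emph{surface} is a compact, connected, embedded hypersurface without boundary.

\begin{definition}[{\cite{Ye}}]
A \emph{foliation centered at $p$} is a smooth foliation of a punctured neighborhood of $p$ by surfaces. It is \emph{regularly centered} if $\diam S\cdot\sup_S|B_S|$ is bounded over all leaves $S$, where $B_S$ is the second fundamental form.
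\end{definition}

\subsection*{Small CMC surfaces}
Ye \cite{Ye} found a unique regularly centered CMC foliation at each non-degenerate critical point of the scalar curvature, and showed that there is none at a non-critical point. In dimension three he later removed the hypothesis of regular centering \cite{Ye2}. Also in dimension three, Laurain \cite{La} proved that shrinking embedded CMC spheres of area $\cO(H^{-2})$ can concentrate only at critical points. This partly answers a question of Pacard and Xu \cite{PX}. Surfaces of large constant mean curvature need not be nearly round. Pacard and Malchiodi joined two small spheres by a neck (see the introduction of \cite{La}), and Butscher and Mazzeo \cite{BM} built long chains of spheres.

\subsection*{Small STCMC surfaces}
Metzger and Pe\~nuela Diaz \cite{MP} discovered the quantity that replaces the differential of the scalar curvature when $k\neq0$.

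\begin{definition}[{\cite{MP}}]
With $(k^2)_{ij}=k_{il}k^l{}_j$, the \emph{local STCMC $1$-form} is
\begin{align*}
\AST=\frac n2\,d\,\Sc+\frac1{n+5}\Big[&d|k|^2+\tfrac12\big((n+1)(n+5)+1\big)\,d\big((\tr k)^2\big)\\
&+4\diver(k^2)-2(n+4)\diver(\tr k\cdot k)\Big].
\end{align*}
At a zero $p$ of $\AST$ we define an endomorphism $\Lambda$ of $T_pM$ by $\langle\Lambda V,W\rangle=(\nabla_V\AST)(W)$. The zero is \emph{non-degenerate} if $\Lambda$ is invertible.
\end{definition}

The main theorem of \cite{MP} gives a regularly centered STCMC foliation at a non-degenerate zero $p$, provided that
\begin{equation}\label{small}
C(n)\,|\Lambda^{-1}|\,\big(|k|^2+|\Ric|\big)\,|k|\,|\nabla k|<1\quad\text{at }p.
\end{equation}
Uniqueness, and nonexistence where $\AST\ne0$, are proved there among regularly centered families of surfaces. The stability of the leaves is studied in \cite{PD}.

\subsection{Results for STCMC foliations}
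Neither \eqref{small} nor regular centering is needed.

\begin{theorem*}[Existence]
At every non-degenerate zero $p$ of $\AST$ there is a regularly centered foliation $\cF=\{S_r:0<r<\delta\}$ by spheres with $\sqrt{H^2-P^2}=n/r$. The leaf $S_r$ is a normal graph over a geodesic sphere of radius $r$ whose center has distance $\cO(r^2)$ from $p$.
\end{theorem*}

\begin{theorem*}[Nonexistence and uniqueness]\
\begin{enum}
\item If $\AST(p)\ne0$, then some neighborhood of $p$ contains no STCMC surface, and no STCMC foliation is centered at $p$.
\item If $p$ is a non-degenerate zero, then every STCMC foliation centered at $p$ coincides with $\cF$ near $p$.
\end{enum}
\end{theorem*}

\subsection{Results for individual STCMC surfaces}
The strongest possible uniqueness statement is a local version of Alexandrov's theorem, saying that every STCMC surface near $p$ is a leaf. Our main result is that its validity is governed by the real eigenvalues of $\Lambda$.

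\begin{theorem*}[Local Alexandrov theorem]
Let $p$ be a non-degenerate zero of $\AST$.
\begin{enum}
\item If $\Lambda$ has no positive real eigenvalue, then every STCMC surface in a sufficiently small neighborhood of $p$ is a leaf of $\cF$.
\item If $\Lambda$ has a positive eigenvalue of odd algebraic multiplicity, then for every small $r>0$ there is an embedded sphere with $\sqrt{H^2-P^2}=n/r$, within distance $\cO(r)$ of $p$, that is not a leaf of $\cF$.
\end{enum}
\end{theorem*}

\begin{remark}
For $k=0$ the endomorphism $\Lambda$ is a multiple of the Hessian of $\Sc$, and i) concerns maxima. In general $\AST$ is not closed, and every matrix occurs as $\Lambda$ (Section~\ref{sec:ex}). The hypothesis in i) is then not a sign condition. It allows the eigenvalues $1\pm i,-1$ in dimension three, and if $\dim M$ is even it allows the symmetric part of $\Lambda$ to be positive definite.

A matrix with a positive eigenvalue is a limit of matrices with a simple positive eigenvalue. So by ii), the hypothesis in i) is the weakest open condition on $\Lambda$ that yields the conclusion. One non-generic case is not decided here, namely that positive eigenvalues exist and all have even multiplicity.
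\end{remark}

\section{Preliminaries}

Fix $p\in M$ and an orthonormal frame $e_i$ near $p$. We identify tensors with their components and write
\[
A=\AST,\qquad \rho=\dist_g(p,\cdot),\qquad \gamma=\frac1{n(n+3)}.
\]
Let $\IB\subset\R^{n+1}$ be the closed unit ball. The kernel $K$ of $L=-\Delta_{\IS^n}-n$ consists of the linear functions.

A surface $\Sigma$ in a small ball $B_\eta(p)$ bounds a domain $\Omega$ in this ball. We let $\nu$ be the outer normal and $H=\diver_\Sigma\nu$. At a point of $\Sigma$ farthest from $p$ we have $H\ge n/\eta-C\eta$, while $P$ is bounded. So if $\Sigma$ is STCMC, then $H^2-P^2=n^2/r^2$ with $0<r\le2\eta$, and $H>0$ everywhere. We call $r$ the \emph{radius} of $\Sigma$. In the metric $g_r=r^{-2}g$, with the frame $re_i$, the equation reads
\begin{equation}\label{eq}
H=h(x,\nu),\qquad h(x,w):=\sqrt{n^2+r^2\big(k_{ii}(x)-k_{ij}(x)w_iw_j\big)^2},
\end{equation}
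where $k_{ij}=k(e_i,e_j)$.

For $q$ near $p$ we use the charts $F_{r,q}(z)=\exp_q(rz_ie_i)$. Let $g^q,k^q$ be the components of $g,k$ in normal coordinates at $q$. For small $r$ \emph{of either sign} put
\[
g_{r,q}(z)=g^q(rz),\qquad k_{r,q}(z)=r\,k^q(rz).
\]
For $r>0$ these are the pullbacks of $g_r$ and $r^{-1}k$ by $F_{r,q}$. Let $\cH(r,q,\varphi)$ be the function $H-\sqrt{n^2+P^2}$ of the graph $\{(1+\varphi(z))z:z\in\IS^n\}$ with respect to these data. The next lemma is the reduction of \cite{Ye,MP}, supplemented by an exact symmetry. The symmetry extends the parity considerations in \cite{Ye}.

\begin{lemma}\label{model}
For $(r,q)$ near $(0,p)$ there is a unique small $\varphi=\varphi(r,q)\in C^{2,1/2}(\IS^n)\cap K^\perp$ with $\cH(r,q,\varphi)\in K$. It is smooth in all variables, $\varphi=\cO(r^2)$, and
\begin{equation}\label{modeleq}
\cH(r,q,\varphi(r,q))(z)=-\gamma r^3\langle\cA(r,q),z\rangle,
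\end{equation}
where $\cA$ is smooth, $\cA(0,q)=A(q)$ and $\cA(-r,q)=\cA(r,q)$.
\end{lemma}

\begin{proof}
We have $\cH(0,q,0)=0$ and $\cH_\varphi(0,q,0)=L$. The implicit function theorem and elliptic regularity give $\varphi$ and a smooth function $a$ with $\cH(r,q,\varphi)=\langle a(r,q),z\rangle$. Both $g_{r,q}-\delta$ and $P^2$ are $\cO(r^2)$. Hence $\varphi=\cO(r^2)$ and
\[
\cH(r,q,\varphi)=\cH(r,q,0)+L\varphi+\cO(r^4).
\]
Put $P_z=\tr k-k(z,z)$, with $z$ extended by parallel transport from $q$. The expansion of the mean curvature of geodesic spheres gives
\[
\cH(r,q,0)=-r^2\Big(\tfrac13\Ric(z,z)+\tfrac1{2n}P_z^2\Big)-r^3\Big(\tfrac14\nabla_z\Ric(z,z)+\tfrac1{2n}\nabla_z(P_z^2)\Big)+\cO(r^4).
\]
Multiply by $z$ and integrate over $\IS^n$. The term $L\varphi$ and the even term of order $r^2$ drop out. The moments of the sphere \cite[Appendix]{MP} and the Bianchi identity give $\int\nabla_z\Ric(z,z)\,z=\frac{2|\IB|}{n+3}\nabla\Sc$ and
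\[
\int P_z^2\,z\otimes z=\frac{|\IB|}{(n+3)(n+5)}\Big[\big(((n+1)(n+5)+1)(\tr k)^2+2|k|^2\big)g+8k^2-4(n+4)\tr k\cdot k\Big].
\]
The divergence of this tensor is $\int\nabla_z(P_z^2)\,z$. Since $\int\langle a,z\rangle z=|\IB|a$, we obtain $a=-\gamma r^3A(q)+\cO(r^4)$. This defines $\cA$.

For $\iota(z)=-z$ we have $\iota^*g_{r,q}=g_{-r,q}$ and $\iota^*k_{r,q}=-k_{-r,q}$. The sign of $k$ does not affect $P^2$, so
\[
\cH(-r,q,\varphi\circ\iota)=\cH(r,q,\varphi)\circ\iota .
\]
By uniqueness $\varphi(-r,q)=\varphi(r,q)\circ\iota$ and $a(-r,q)=-a(r,q)$. Thus $\cA$ is even in $r$.
\end{proof}

For $r>0$ the \emph{model sphere} $S_{r,q}=\partial\Omega_{r,q}$ is the image under $F_{r,q}$ of the graph of $\varphi(r,q)$. It solves \eqref{eq} if and only if $\cA(r,q)=0$.

\subsection{Sketch of the method}
The following picture is only a guide. A small STCMC surface resembles a cluster of model spheres joined by necks. The sphere at $q$ feels a force proportional to $A(q)$, and necks can only pull. In equilibrium the forces must therefore do non-negative work along every vector field $X$ that increases distances.

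Proposition~\ref{key} makes the last statement precise without any description of the surface. As in the proofs of Alexandrov's theorem by Reilly \cite{Re} and Ros \cite{Ro}, we solve a torsion problem in $\Omega$. Our operator is adapted to $X$, and we work with the square root of Weinberger's function \cite{We}. The curvature and $k$ produce many further terms. We show that their total effect is a function on $M$ which does not depend on the surface, and we identify this function by testing on model spheres. The same inequality gives the balancing condition for the gluing construction in Section~\ref{sec:glue}.

\section{Construction of the STCMC Foliation}

\begin{theorem}\label{exist}
Let $p$ be a non-degenerate zero of $A$. Near $(0,p)$ the zeros of $\cA$ form a smooth curve $q=q(r)$ with $\rho(q(r))=\cO(r^2)$. For small $\delta$, the STCMC spheres $S_r=S_{r,q(r)}$, $0<r<\delta$, form a foliation $\cF$ regularly centered at $p$.
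\end{theorem}

\begin{proof}
The derivative of $\cA(0,\cdot)$ at $p$ is $\Lambda$, so the implicit function theorem gives $q(r)$ for small $r$ of either sign. Since $\cA$ is even in $r$, so is $q$. Hence $q'(0)=0$.

In normal coordinates at $p$, the sphere $S_r$ is therefore parameterized by $z\mapsto r(z+r\xi(r,z))$ with $\xi$ smooth. In polar coordinates this is the map
\[
(r,z)\longmapsto\Big(r|z+r\xi|,\ \frac{z+r\xi}{|z+r\xi|}\Big).
\]
It is smooth across $r=0$, fixes $\{0\}\times\IS^n$ pointwise, and has invertible differential there. So it is a diffeomorphism between neighborhoods of $\{0\}\times\IS^n$, and the $S_r$ foliate a punctured neighborhood of $p$. After scaling by $1/r$ they converge smoothly to the unit sphere. Thus the foliation is regularly centered.
\end{proof}

\section{An Integral Inequality}\label{sec:ineq}

Let $X$ be a smooth vector field near $p$. Write $\nabla_jX_i=\alpha_{ij}+\beta_{ij}$ with $\alpha$ antisymmetric and $\beta$ symmetric. We assume that $\beta$ is positive definite on the closure of a small geodesic ball $U$ around $p$.

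Let $r>0$ be small and let $\Omega\Subset U$ be \emph{any} smooth domain, with boundary $\Sigma$. From now on all metric quantities refer to $g_r$ and the frame $re_i$. The exceptions are $\rho$, $A(X)$ and $m:=|A|_g+|X|_g$, which are fixed functions on $M$. The rescaling leaves the components of $\alpha$ and $\beta$ unchanged and multiplies those of $X$ by $1/r$. Constants do not depend on $r$ or $\Omega$, and they are uniform when $X$ varies in a smooth compact family.

Let $u$ be the solution of
\[
\beta_{ij}\nabla_i\nabla_ju=\tr\beta\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Sigma.
\]
By the maximum principle and Hopf's lemma, $u<0$ in $\Omega$ and $\partial_\nu u>0$ on $\Sigma$. So we can define
\[
R=\sqrt{|\nabla u|^2-2u}>0,\qquad w=\frac{\nabla u}R,\qquad s=R-1,\qquad E=\nabla^2u-I,
\]
\[
\cE=\frac{|E|^2+s^2}R,\qquad D=\int_\Omega\cE,\qquad \pi(x)=\exp_x(-w(x)).
\]
Note that $|w|\le1$, and $w=\nu$ on $\Sigma$. For a Euclidean unit ball we would have $\cE=0$, and $\pi$ would be the center. We have $\tr(\beta E)=0$ and
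\begin{equation}\label{W}
\nabla R=Ew,\qquad W_{ij}:=\nabla_iw_j=\frac{\delta_{ij}+E_{ij}-(Ew)_iw_j}R .
\end{equation}
From $(R^{1/2}+R^{-1/2})^2\le4+\cE$ we get
\begin{equation}\label{elem}
|W-I|+(|s|+|E|)(1+R^{-1})\le C(\sqrt\cE+\cE).
\end{equation}
For Lipschitz $f\ge0$, the divergence theorem for $fw$ gives
\begin{equation}\label{trace}
\int_\Sigma f\le C\int_\Omega\Big(|\nabla f|+f\,\frac{1+|E|}R\Big).
\end{equation}
In particular,
\begin{equation}\label{trace2}
\int_\Omega|s|+\int_\Sigma|s|\le C\big(\sqrt{D|\Omega|}+D\big),\qquad \int_\Sigma(1+R)\le C(|\Omega|+D).
\end{equation}
For a vector field $Y$, the normal component of $w\diver Y-\nabla_wY$ on $\Sigma$ is $\diver_\Sigma Y$. The divergence theorems on $\Omega$ and on $\Sigma$ therefore yield
\begin{equation}\label{master}
\int_\Sigma(H-n)\langle Y,\nu\rangle=\int_\Omega\big(V_{ij}\nabla_jY_i-\Ric(w,Y)\big),\qquad V:=(\tr W-n)I-W.
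\end{equation}

\begin{lemma}\label{scontrol}
If $\theta=\sup_\Sigma|H-h|$ and $r$ are small, then
\[
D\le C\int_\Omega\frac{|E|^2}R+C(\theta^2+r^4)|\Omega|.
\]
\end{lemma}

\begin{proof}
Put $D_0=\int_\Omega|E|^2/R$. We use \eqref{master} with $Y=\frac{Rs}{R+1}w$. The function $R\mapsto Rs/(R+1)$ has derivative in $[-1,1]$, so \eqref{W} gives
\[
\nabla Y=\frac s{R+1}I+\cO(|E|),\qquad V=-\frac{ns}RI+\cO\Big(\frac{|E|}R\Big).
\]
Moreover $|Y|\le|s|$, $|H-n|\le\theta+Cr^2$ and $|\Ric|\le Cr^2$. With \eqref{trace2} we find
\begin{equation}\label{s1}
\int_\Omega\frac{s^2}{R(R+1)}\le C\sqrt{D_0D}+C(\theta+r^2)\big(\sqrt{D|\Omega|}+D\big).
\end{equation}

It remains to control large values of $R$. Since $H\ge n/2$ and $\Ric\ge-n/4$, Laplacian comparison shows that the distance $d$ to $\Sigma$ satisfies $\Delta d\le-n/2$ weakly in $\Omega$. Hence $\frac n2\int_\Omega f\le\int_\Omega|\nabla f|+\int_\Sigma f$ for Lipschitz $f\ge0$. For $f=(R-2)_+$ this and \eqref{trace} give
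\[
\int_\Omega(R-2)_+\le C\int_{\{R>2\}}(1+|E|)\le C\int_\Omega\frac{s^2}{R(R+1)}+C\sqrt{D_0D}.
\]
As $s^2/R\le\frac{4s^2}{R(R+1)}+3(R-2)_+$, the right hand side of \eqref{s1} also bounds $D$, with a larger constant. Young's inequality completes the proof.
\end{proof}

We now introduce a class that contains all lower order terms. A \emph{coefficient} is a smooth function of $(r,x,w)\in[0,r_0]\times\overline U\times\IB$, possibly tensor valued. On $\Omega$ it is evaluated at $w=w(x)$. We write $\partial$ for derivatives in the variable $w$. The connection coefficients of the frame are $r$ times coefficients. The curvature and $h-n$ are $r^2$ times coefficients. Thus, for a coefficient $f$,
\begin{equation}\label{rules}
\nabla_if=W_{ij}\partial_jf+r\cdot(\text{coefficient}),\qquad \nabla_iE_{jl}-\nabla_jE_{il}=r^2R\cdot(\text{coefficient}).
\end{equation}
Let $\cP$ be the space of expressions
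\[
R^{-1}\cdot\big(\text{polynomial of degree at most $2$ in $(s,E)$}\big)
\]
whose coefficients are of the above kind. It contains all affine functions of $(s,E)$ and their products with $W$. Since $R^{-1}=1-s/R$, every $\Phi\in\cP$ differs by $\cO(\cE)$ from its first order Taylor polynomial at $(s,E)=0$. In particular $|\Phi|\le C(1+\cE)$.

Suppose that $Y=r^{-1}Y_1+RY_2$ with coefficients $Y_1,Y_2$. Then $\Ric(w,Y)$ and $\diver((h-n)Y)$ belong to $r\cP$. So \eqref{master} becomes
\begin{equation}\label{master2}
\int_\Sigma(H-h)\langle Y,\nu\rangle=\int_\Omega V_{ij}\nabla_jY_i+r\int_\Omega\Phi\qquad\text{for some }\Phi\in\cP.
\end{equation}

\begin{lemma}\label{reduce}
For every $\Phi\in\cP$ there are a coefficient $\Psi=\Psi(r,x)$ not depending on $w$, a coefficient $b$, and $\Phi'\in\cP$, such that for all small $r$ and all $\Omega$
\[
\int_\Omega\Phi=\int_\Omega\Psi+\int_\Sigma(H-h)Rb+r\int_\Omega\Phi'+\cO(D).
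\]
\end{lemma}

\begin{proof}
Call $\Phi$ \emph{reducible} if it has this property. The reducible elements form a subspace of $\cP$. It contains $r\cP$, the elements that are $\cO(\cE)$, and those whose integral always vanishes. Below we solve linear elliptic problems in the variable $w$ with $(r,x)$ fixed. Their normalized solutions depend smoothly on $(r,x)$, so they are again coefficients. A vector field $Z$ on $\IB$ is called \emph{tangent} if $\langle Z,w\rangle=0$ on $\IS^n$.

\step{The constant term}
Let $f$ be the value of $\Phi$ at $(s,E)=0$ and let $\Psi$ be its mean over $\IB$. A Neumann problem gives a tangent $Z$ with $\partial_iZ_i=f-\Psi$. Then $\int_\Omega\diver Z=0$, so $W_{ij}\partial_jZ_i$ is reducible by \eqref{rules}. Its constant term is $f-\Psi$. It therefore suffices to treat \emph{linear} expressions
\[
\Phi=fs+G_{ij}E_{ij},\qquad G\text{ symmetric}.
\]
To such a $\Phi$ we attach the functional
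\[
\ell_\Phi(\psi)=\int_\IB\big(fs_\psi+G_{ij}\partial_i\partial_j\psi\big)\,dw,\qquad s_\psi:=w_i\partial_i\psi-\psi,\qquad\psi\in C^\infty(\IB).
\]
It vanishes on linear functions $\psi$. Note that $\partial s_\psi=(\partial^2\psi)w$.

\step{If $\ell_\Phi=0$, then $\Phi$ is reducible}
The choice $\psi=1$ shows that $f$ has mean zero, so $f=\partial_iZ_i$ with $Z$ tangent. From $\int_\Omega\diver(sZ)=0$ we see that $fs+\langle Ew,Z\rangle$ is reducible. Its functional is $\int_\IB\partial_i(s_\psi Z_i)=0$. Subtracting it, we may assume $f=0$.

By Lemma~\ref{hodge} ii), $\Phi$ is then a sum of terms $Z_jE_{jl}$, each with a fixed index $l$ and a tangent, divergence free $Z$. Write $Z_j=\partial_i\Theta_{ij}$ as in Lemma~\ref{hodge} i). The vector field with components $\Theta_{ij}E_{jl}$ is tangent to $\Sigma$, so its divergence has integral zero. By \eqref{rules} and the antisymmetry of $\Theta$, this divergence equals
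\[
W_{ii'}\,\partial_{i'}\Theta_{ij}\,E_{jl}=Z_jE_{jl}+\cO(\cE)
\]
modulo $r\cP$. So $Z_jE_{jl}$ is reducible.

\step{Two families of reducible linear expressions}
For a coefficient $\chi$, the expression $\chi\tr(\beta E)$ vanishes on every $\Omega$. Its functional is $\int_\IB\chi\beta_{ij}\partial_i\partial_j\psi$.

Next let $b$ be a coefficient and use \eqref{master2} with $Y=Rbw$. Then $\nabla Y$ is affine in $(s,E)$, so $V_{ij}\nabla_jY_i$ lies in $\cP$, and it is reducible. Up to a multiple of $r$, the constant term of $\nabla_jY_i$ is $\partial_j(bw_i)$. The constant term of $V$ is zero, and its linear part is $(\tr\dot W)I-\dot W$ with
\[
\dot W_{ij}=E_{ij}-s\delta_{ij}-(Ew)_iw_j .
\]
Hence $\Phi_b=\big((\tr\dot W)\delta_{ij}-\dot W_{ij}\big)\partial_j(bw_i)$ is reducible. For $(s,E)=(s_\psi,\partial^2\psi)$ we have $\dot W_{ij}=\partial_i\xi_j$, where $\xi=\partial\psi-s_\psi w$. Then $\Phi_b$ is the Euclidean divergence of $bw\diver\xi-b\,w_i\partial_i\xi$. On the sphere $\xi=\nabla^{\IS^n}\psi+\psi w$. Therefore
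\[
\ell_{\Phi_b}(\psi)=\int_{\IS^n}b\diver_{\IS^n}\xi=-\int_{\IS^n}\psi\,Lb .
\]

\step{The general case}
For any linear $\Phi$, integration by parts gives
\[
\ell_\Phi(\psi)=\int_\IB f_0\psi+\int_{\IS^n}(f_1\psi+f_2\,w_i\partial_i\psi)
\]
with smooth $f_0,f_1,f_2$. Solve $\beta_{ij}\partial_i\partial_j\chi=f_0$ in $\IB$ with $\chi=f_2/\beta(w,w)$ on $\IS^n$. Green's formula and an integration by parts on the sphere give
\[
\ell_\Phi(\psi)-\int_\IB\chi\beta_{ij}\partial_i\partial_j\psi=\int_{\IS^n}f_3\psi
\]
for a smooth $f_3$. The left hand side vanishes for linear $\psi$. Hence $f_3\perp K$, and $f_3=-Lb$ for some $b$, which we extend harmonically to $\IB$. Now $\Phi-\chi\tr(\beta E)-\Phi_b$ has zero functional. So it is reducible, and so is $\Phi$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $\theta=\sup_\Sigma|H-h|$ and $r$ are small. Then
\[
\cI:=\int_\Sigma(H-h)\langle X-\beta\nabla u,\nu\rangle+\gamma r^2\int_\Omega A(X)\circ\pi
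\]
satisfies, with constants $c,C>0$,
\begin{align}
\cI&\ge-C\int_\Omega(r\theta+r^4m+r^5),\label{key1}\\
\cI&\ge cD-C(r\theta+\theta^2+r^4)|\Omega|.\label{key2}
\end{align}
\end{proposition}

\begin{proof}
\step{The positive term}
Let $Y=X-\beta\nabla u$. Then
\[
\nabla_jY_i=\alpha_{ij}-(\beta E)_{ij}+rR\cdot(\text{coefficient}),
\]
and the first two terms are trace free. By \eqref{W}, modulo $r\cP$,
\[
V_{ij}\nabla_jY_i=\frac{Q(E)}R-\alpha_{ij}\nabla_iw_j,\qquad Q(E):=\tr\big(\beta E(I-w\otimes w)E\big).
\]
Since $\alpha(\nu,\nu)=0$, an integration by parts turns the last term into $r$ times a coefficient.

We claim that $Q(E)\ge c|E|^2$ for all symmetric $E$ with $\tr(\beta E)=0$. Clearly $Q\ge0$. If $Q(E)=0$, then $(I-w\otimes w)E=0$, so $E$ is a multiple of $w\otimes w$. The trace condition then forces $E=0$. The claim follows by compactness.

\step{The model domains}
On $\Omega_{r,q}$, in the chart $F_{r,q}$, the problem defining $u$ depends smoothly on $(r,q)$ up to $r=0$. The function $\frac12(|z|^2-1)$ solves it up to errors $\cO(r^2)$. So $u=\frac12(|z|^2-1)+\cO(r^2)$ with all derivatives. Consequently, on these domains,
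\begin{equation}\label{onmodel}
D=\cO(r^4),\qquad\dist_g(\pi,q)=\cO(r^3),\qquad E=r^2E_0(x,w)+\cO(r^3).
\end{equation}
Here $E_0(q,z)$ is the term of order $r^2$ in the Taylor expansion of $E$, and replacing $(q,z)$ by $(x,w)$ changes it by $\cO(r)$. It is a symmetric coefficient with $\tr(\beta E_0)=0$.

For an arbitrary $\Omega$ put $\cQ=\int_\Omega Q(E-r^2E_0)/R\ge0$. The claim above, Lemma~\ref{scontrol} and $R^{-1}\le2+\cE$ give
\begin{equation}\label{DQ}
D\le C\cQ+C(\theta^2+r^4)|\Omega|.
\end{equation}
Both $r^2A(X)\circ\pi$ and $(Q(E)-Q(E-r^2E_0))/R$ lie in $r\cP$. So \eqref{master2} shows that $\cI-\cQ=r\int_\Omega\Phi$ for some $\Phi\in\cP$. Four applications of Lemma~\ref{reduce} give
\begin{equation}\label{identity}
\cI=\cQ+\int_\Omega\Psi+r\int_\Sigma(H-h)Rb+\cO(rD+r^5|\Omega|),
\end{equation}
where the coefficients $\Psi(r,x)$ and $b$ do not depend on $\Omega$.

\step{Identification of $\Psi$}
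Let $q\in U$ and $\Omega=\Omega_{r,q}$ with $r$ small. Denote by $X_q$ the unscaled components of $X$ at $q$. On $S_{r,q}$, in the frame that is parallel along geodesics from $q$,
\[
X=r^{-1}X_q+(\alpha+\beta)(q)z+\cO(r),\qquad\beta\nabla u=\beta(q)z+\cO(r),\qquad\nu=z+\cO(r^2).
\]
Thus $\langle Y,\nu\rangle=r^{-1}\langle X_q,z\rangle+\cO(r)$. The area element and the volume are the Euclidean ones up to a factor $1+\cO(r^2)$. By \eqref{modeleq} and \eqref{onmodel},
\[
\cI=\gamma r^2|\IB|\,\langle A(q)-\cA(r,q),X_q\rangle+\cO(r^4m(q)+r^5)=\cO(r^4m(q)+r^5),
\]
because $\cA(r,q)=A(q)+\cO(r^2)$. The term $\cQ$ and the last two terms of \eqref{identity} obey the same bound. Hence
\[
\int_{\Omega_{r,q}}\Psi=\cO(r^4m(q)+r^5).
\]
Write $\Psi=\sum_{j=0}^4r^j\Psi_j(x)+\cO(r^5)$ and let $r\to0$, for each $q$. We find successively that $\Psi_0,\dots,\Psi_3$ vanish identically, and then that $|\Psi_4|\le Cm$. So $|\Psi|\le C(r^4m+r^5)$ on $U$.

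Return to an arbitrary $\Omega$. From \eqref{identity}, \eqref{trace2} and \eqref{DQ} we get
\[
\cI\ge\tfrac12\cQ-C\int_\Omega(r\theta+r^4m+r^5).
\]
This gives \eqref{key1}, and together with \eqref{DQ} it gives \eqref{key2}.
\end{proof}

\section{Uniqueness and nonexistence}

We first describe the limits of small STCMC surfaces. Under a perimeter bound, Ciraolo and Maggi \cite{CM} proved that Euclidean domains of almost constant mean curvature are close to unions of balls. We have no such bound, so we choose the base point by averaging.

\begin{lemma}\label{limit}
Let $\Sigma_j=\partial\Omega_j$ be STCMC surfaces of radii $r_j$ with $\sup_{\Sigma_j}\rho\to0$. After passing to a subsequence, there are $x_j\in\Sigma_j$ with the following properties.
\begin{enum}
\item In the charts $F_{r_j,x_j}$, the domains $\Omega_j$ converge in $L^1_{\rm loc}$ to a non-empty union of disjoint open unit balls. The $\Sigma_j$ converge as varifolds to the union of their boundaries, with multiplicity one.
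\item If one of these balls touches no other, then for large $j$ we have $\Sigma_j=S_{r_j,q_j}$ with $q_j\to p$ and $\cA(r_j,q_j)=0$.
\end{enum}
\end{lemma}

\begin{proof}
Take $X$ to be the position vector field in normal coordinates at $p$. As $\theta=0$, \eqref{key2} gives $D\le Cr_j^2|\Omega_j|$. Since $H\ge n$, comparison with inscribed geodesic spheres shows that each point of $\Omega_j$ is within distance $2$ of $\Sigma_j$. So a maximal $1$-separated subset of $\Sigma_j$ has at least $c|\Omega_j|$ points. The balls of radius $r_j^{-1/(n+1)}$ around these points overlap at most $C/r_j$ times. Hence on one of them the integral of $\cE$ is at most $Cr_j$. Let $x_j$ be its center.

In the charts $F_{r_j,x_j}$ the metric and the frame converge to the Euclidean ones. By \eqref{elem}, the integral of $|\nabla(x-w)|$ over any bounded part of $\Omega_j$ tends to zero. Push the volume measure of $\Omega_j$ forward by $x\mapsto(x-w,w)$. A subsequence converges to a Radon measure $\mu$ on $\R^{n+1}\times\IB$. For $\chi\in C_c^\infty(\R^{n+1})$ and a smooth vector field $Z$ on $\IB$, the divergence theorem gives
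\begin{equation}\label{weak}
\int_{\Sigma_j}\chi(x-\nu)\langle Z(\nu),\nu\rangle\longrightarrow\int\chi(y)\,\partial_iZ_i(w)\,d\mu(y,w).
\end{equation}
The left hand side vanishes for tangent $Z$, and every smooth function of mean zero on $\IB$ is the divergence of a tangent field. So $\mu=\sigma\otimes dw$ for a Radon measure $\sigma$.

Now \eqref{weak}, for general $Z$, says that $\Sigma_j$ converges to the varifold $\int|\partial B_1(y)|\,d\sigma(y)$. In particular the areas are locally bounded. So the characteristic functions of $\Omega_j$ converge in $L^1_{\rm loc}$, and their limit is $\int1_{B_1(y)}\,d\sigma(y)$.

The mean curvatures are bounded. By the monotonicity formula, the limit varifold has mass at least $ct^n$ in each ball of radius $t\le1$ centered at the origin or on its support. Hence $\sigma\ne0$, and the support of the varifold has locally finite $n$-dimensional Hausdorff measure. This support contains $\partial B_1(y)$ for every $y\in\operatorname{spt}\sigma$, so $\operatorname{spt}\sigma$ is locally finite. Finally, $\int1_{B_1(y)}\,d\sigma(y)$ takes only the values $0$ and $1$, and it jumps by $\sigma(\{y\})$ across $\partial B_1(y)$. So all atoms have mass one and the balls are disjoint. This proves i).

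In case ii) we use Allard's theorem \cite{Al}: if hypersurfaces of bounded mean curvature converge as varifolds to a smooth hypersurface with multiplicity one, then they converge locally as $C^{1,\alpha}$ graphs. So $\Sigma_j$ contains a graph over the isolated sphere. Being connected, it equals this graph. By \eqref{eq} and Schauder estimates the convergence is smooth.

Moving the center of the chart by $y$ changes the graph function by $-\langle y,z\rangle$ to first order. So, as in \cite[Lemma 2.3]{Ye}, the implicit function theorem gives centers $q_j$ for which the graph function is small and lies in $K^\perp$. The claim follows from the uniqueness in Lemma~\ref{model}.
\end{proof}

\begin{theorem}\label{unique}\
\begin{enum}
\item If $A(p)\neq0$, then some neighborhood of $p$ contains no STCMC surface, and no STCMC foliation is centered at $p$.
\item If $p$ is a non-degenerate zero, then every STCMC foliation centered at $p$ coincides with $\cF$ near $p$.
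\item If $A(p)=0$ and $\Lambda$ has no eigenvalue in $[0,\infty)$, then every STCMC surface in some neighborhood of $p$ is a leaf of $\cF$.
\end{enum}
\end{theorem}

\begin{proof}
We use the following theorem of Reeb (see \cite{Ep}). In a codimension one foliation with compact leaves, each leaf has finite holonomy and arbitrarily small saturated neighborhoods. For a foliation centered at $p$, the leaves that meet $\partial B_\eta(p)$ therefore stay away from $p$. So all leaves through points close to $p$ lie in $B_\eta(p)$. These leaves are two-sided, so they have trivial holonomy and foliated product neighborhoods.

i) Choose $X$ with $\beta(p)=I$ and $A(X)(p)<0$. For a STCMC surface close to $p$ we have $\theta=0$ and $\cI\le-cr^2|\Omega|$. Since $r$ is small, this contradicts \eqref{key1}. The statement on foliations follows from the previous paragraph.

ii) Suppose that leaves $\Sigma_j$ shrink to $p$ and do not belong to $\cF$. By Lemma~\ref{limit} and Theorem~\ref{exist}, two of the limit balls must touch. We exclude this by the one-sided minimization property of mean convex foliations (compare \cite{Wh}).

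Near $p$ the outer normals of the leaves form a smooth unit vector field with divergence $H>0$. Let $B_t$ be the $g_{r_j}$-ball of radius $t$ around the touching point. Apply the divergence theorem on $B_t\setminus\Omega_j$; the single point $p$ does not contribute. It gives $|\Sigma_j\cap B_t|\le|\partial B_t\setminus\Omega_j|$ for almost every $t$. Integration over $(t,2t)$ yields
\[
t\,|\Sigma_j\cap B_t|\le|B_{2t}\setminus\Omega_j|.
\]
In the limit the left hand side is at least $ct^{n+1}$. The right hand side is at most the volume of the gap between two tangent balls in $B_{2t}$, which is $\cO(t^{n+2})$. For small $t$ this is a contradiction.

iii) Let $\Gamma$ be the matrix from Lemma~\ref{linalg}, and put $X=\Gamma x$ in normal coordinates at $p$. Near $p$ the tensor $\beta$ is positive definite, $A(X)\le-c\rho^2$ and $m\le C\rho$. Also $\rho\le\rho\circ\pi+r$. For a STCMC surface close to $p$, \eqref{key1} gives
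\[
cr^2\int_\Omega(\rho\circ\pi)^2\le C\int_\Omega(r^4\rho\circ\pi+r^5),\qquad\text{hence}\qquad\int_\Omega(\rho\circ\pi)^2\le Cr^3|\Omega|.
\]
So the set where $\rho\circ\pi>r^{5/4}$ has volume at most $Cr^{1/2}|\Omega|$. The rest of $\Omega$ lies in the $g_r$-ball of radius $1+r^{1/4}$ around $p$. Thus $|\Omega|\le|\IB|+o(1)$ as $r\to0$.

For any sequence of STCMC surfaces shrinking to $p$, the limit in Lemma~\ref{limit} is therefore a single ball. By part ii) of that lemma and Theorem~\ref{exist}, the sequence contains leaves of $\cF$. This proves the claim.
\end{proof}

\section{Construction of STCMC Spheres with a Neck}\label{sec:glue}

\begin{theorem}\label{glue}
Let $p$ be a non-degenerate zero of $A$, and let $\lambda>0$ be an eigenvalue of $\Lambda$ of odd algebraic multiplicity. For every small $r>0$ there is an embedded STCMC sphere of radius $r$ which, in the chart $F_{r,p}$, has Hausdorff distance $o(1)$ from the union of two unit spheres touching at the origin.
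\end{theorem}

We join two model spheres by a catenoid. The first two steps follow the usual gluing scheme in weighted spaces, see \cite{MaP,BM}. A crude approximate solution suffices, because the balancing condition comes from Proposition~\ref{key}.

\begin{proof}
The parameters are
\[
y\in\IB,\qquad\omega\in\IS^n,\qquad t\in[t_1,t_2],\quad\text{where } t_1=r^{20},\ t_2=r^{1/(n-1)}.
\]
All estimates are uniform in the parameters as $r\to0$.

\step{The approximate solution}
We work in the chart $F_{r,q}$ with $q=F_{r,p}(y)$. Write $x=x'+\zeta\omega$ with $x'\perp\omega$, and let $\varrho=|x|$. The catenoid with waist radius $t$ is
\[
\zeta=\pm f_0(|x'|),\qquad f_0(v)=t\int_1^{v/t}(\xi^{2n-2}-1)^{-1/2}\,d\xi .
\]
Put $\tau=t^{1-1/n}$ and $\zeta_0=f_0(\tau)$. Then $\tau^2=o(\zeta_0)$ and $\zeta_0=o(\tau)$.

By the implicit function theorem there are unique model spheres $S_{r,q_\pm}$, with centers close to $\pm\omega$, that are tangent to the planes $\{\zeta=\pm\zeta_0\}$ at the points $\pm\zeta_0\omega$. Near these points they are graphs $\zeta=\pm(\zeta_0+f_\pm(x'))$ with $f_\pm$ comparable to $|x'|^2$. On $\tau\le|x'|\le2\tau$, the derivatives of order $j$ of $f_\pm$ and of $f_0-\zeta_0$ are $\cO(\tau^{2-j})$. Interpolating there with a cutoff function, we obtain an embedded sphere $\Sigma^0$ with bounded mean curvature.

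Around each $x\in\Sigma^0$, an intrinsic ball of radius $c\varrho(x)$ has uniformly bounded geometry after scaling by $1/\varrho(x)$. Let $\|\phi\|_{l,\kappa}$ be the supremum over $x$ of $\varrho(x)^{-\kappa}$ times the $C^{l,1/2}$ norm of $\phi$ on this scaled ball.

For $a=(a_+,a_-)\in\R^{2n+2}$ define $f_a=\chi\langle a_\pm,z\rangle$ on the two halves of $\Sigma^0$. Here $z\in\IS^n$ is the parameter on $S_{r,q_\pm}$. The cutoff function $\chi$ vanishes on the part $|x'|\le2\tau$ of the neck and equals $1$ outside the part $|x'|\le3\tau$.

Let $\cN(\phi)$ be the function $H-h$ of the Euclidean normal graph of $\phi$ over $\Sigma^0$, and put $a^0_\pm=-\gamma r^3\cA(r,q_\pm)$. By \eqref{modeleq}, $\cN(0)-f_{a^0}$ is supported in $\{\varrho\le4\tau\}$, and it is bounded in the scaled H\"older norms. Hence
\begin{equation}\label{err}
\|\cN(0)-f_{a^0}\|_{0,-1/2}\le C\tau^{1/2}.
\end{equation}
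Since $\varrho^{3/2}\le C\varrho$, scaling also shows that for small $\|\phi\|_{2,3/2}$
\begin{equation}\label{quad}
\|(\cN'(\phi)-\cN'(0))\psi\|_{0,-1/2}\le C\|\phi\|_{2,3/2}\|\psi\|_{2,3/2}.
\end{equation}

\step{Solution up to finitely many conditions}
Let $\mathcal J$ be the space of Jacobi fields on the catenoid that are $\cO(\varrho^{3/2})$. Separate variables. On each end, a solution of degree $l$ behaves like $\varrho^l$ or $\varrho^{2-n-l}$, with a logarithm if $n=2$ and $l=0$. So the degrees $0$ and $1$ contribute $2n+2$ dimensions to $\mathcal J$. An element of degree $l\ge2$ decays faster than the positive radial factor $\sim\varrho^{1-n}$ of the horizontal translations. It vanishes by the maximum principle, applied to the quotient of the radial factors. Thus $\dim\mathcal J=2n+2$.

Call $\phi$ \emph{admissible} if it is $L^2$-orthogonal to $\mathcal J$ on the part $|x'|\le2t$ of the neck. By unique continuation these are $2n+2$ independent conditions. We claim that for admissible $\phi$
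\begin{equation}\label{lin}
\|\phi\|_{2,3/2}+|a|\le C\|\cN'(0)\phi-f_a\|_{0,-1/2}.
\end{equation}

If not, there is a sequence with $r\to0$ along which the left hand side is $1$ and the norm on the right tends to $0$. Away from the neck, a subsequence converges to solutions of $L\phi=\langle a_\pm,z\rangle$ on two punctured unit spheres, with $|\phi|\le\varrho^{3/2}$. The punctures are removable, so $a_\pm=0$ and $\phi\in K$. As $\phi$ and its gradient vanish at the puncture, $\phi=0$.

By the Schauder estimates there are therefore points with $|\phi|\ge c\varrho^{3/2}$ and $\varrho\to0$. Rescale at these points. If $\varrho/t\to\infty$, the limit is a non-zero harmonic function on $\R^n\setminus\{0\}$ bounded by $|x'|^{3/2}$. Otherwise it is a non-zero admissible element of $\mathcal J$. Both are impossible, and \eqref{lin} follows.

The operator in \eqref{lin} has index zero, so it is invertible. By \eqref{err}, \eqref{quad} and the contraction principle we obtain $(\phi,a)$, continuous in the parameters, with
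\begin{equation}\label{sol}
\cN(\phi)=f_a,\qquad\|\phi\|_{2,3/2}+|a-a^0|\le C\tau^{1/2}.
\end{equation}

The resulting smooth sphere $\Sigma=\partial\Omega$ is embedded. Indeed, $\phi$ is $C^1$-small on the scale $\varrho$, so we only have to see that the two halves stay apart where $\varrho\ge3t$. On the catenoidal part we have $|\zeta|\ge c\zeta_0\varrho/\tau$ there, because $f_0$ is concave. On the remaining part $|\zeta|\ge c(\zeta_0+\varrho^2)$. As $\tau^2=o(\zeta_0)$, in both cases $|\phi|\le C\tau^{1/2}\varrho^{3/2}=o(|\zeta|)$.

\step{Balancing}
Put
\[
T_\pm=\frac{a_\pm}{\gamma r^4}+\Lambda(y\pm\omega),\qquad\mu=|T_+|.
\]
We claim that
\begin{equation}\label{balance}
T_\pm=\pm\mu\omega+o(1+\mu).
\end{equation}
Fix $v\in\R^{n+1}$ and a matrix $\Gamma$ with positive definite symmetric part. Let $X=\Gamma x+rv$ in normal coordinates at $p$. These fields lie in a smooth compact family, so Proposition~\ref{key} applies with uniform constants.

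In this step we use the chart $F_{r,p}$. There $X=\Gamma x+v$, and $\Omega$ is close to the union of the unit balls around $y\pm\omega$. Let $\eps=|a|+r^4$, which tends to zero by \eqref{sol}. We have $\theta\le C\eps$, and on $\Omega$ we have $m=\cO(r)$ and $A(X)\circ\pi=\cO(r^2)$. By \eqref{trace2}, $\cI\le C\eps(1+D)$. So \eqref{key2} gives $D\to0$.

By \eqref{trace2} and \eqref{elem}, it follows that $R\to1$ in $L^1(\Sigma)$ and $\nabla(x-w)\to0$ in $L^1(\Omega)$. On $\Sigma$ away from the neck, $x-w=x-\nu=y\pm\omega+o(1)$. The Poincar\'e inequality away from the neck and the bound $|w|\le1$ show that $x-w=y\pm\omega+o(1)$ in $L^1$ on the two halves of $\Omega$. Hence, with errors measured in $L^1$ on each half,
\begin{align*}
\langle X-\beta\nabla u,\nu\rangle&=\langle\Gamma(y\pm\omega)+v,\nu\rangle+o(1),\\
r^{-2}A(X)\circ\pi&=\langle\Lambda(y\pm\omega),\Gamma(y\pm\omega)+v\rangle+o(1).
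\end{align*}
We insert this and $H-h=f_a$ into \eqref{key1} and divide by $\gamma r^4|\IB|$. With $N=1+|T_+|+|T_-|$ the result is
\[
\sum_\pm\langle T_\pm,\Gamma(y\pm\omega)+v\rangle\ge-o(N).
\]

Consider any sequence $r\to0$ along which $y$, $\omega$ and $T_\pm/N$ converge, and denote the limits of $T_\pm/N$ by $\bar T_\pm$. Since $v$ is arbitrary, $\bar T_-=-\bar T_+$. Then $\langle\bar T_+,\Gamma\omega\rangle\ge0$ for all $\Gamma$ as above. The vectors $\Gamma\omega$ fill the half-space $\{\langle\cdot,\omega\rangle>0\}$, so $\bar T_+$ is a non-negative multiple of $\omega$. This proves \eqref{balance}.

\step{The extreme neck sizes}
For $t=t_1$ we have $\tau^{1/2}\le r^5$. Also $a^0_\pm=-\gamma r^4(\Lambda(y\pm\omega)+o(1))$. By \eqref{sol}, $\mu=o(1)$.

For $t=t_2$, cut $\Sigma$ along the perturbed waist and let $\Sigma_+$ be the upper half. The coordinate vector field $\omega$ has covariant derivative $\cO(r^2)$, and on the scale $t$ the neck converges to the catenoid. So the first variation formula gives
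\[
\int_{\Sigma_+}H\langle\omega,\nu\rangle=(|\IS^{n-1}|+o(1))\,t^{n-1}+\cO(r^2).
\]
Closing $\Sigma_+$ by a disc, we see that $\int_{\Sigma_+}h\langle\omega,\nu\rangle=\cO(t^n+r^2)$. Since $t^{n-1}=r$, it follows that $|a|\ge cr$. By \eqref{balance}, $\mu\to\infty$.

\step{The degree argument}
Let $\mathcal V\subset\IS^n$ be a closed tubular neighborhood of the set of unit eigenvectors for $\lambda$, so small that it contains no other eigenvector. By \eqref{balance}, on $\IB\times\mathcal V\times[t_1,t_2]$,
\[
\frac{(a_++a_-,\ a_+-a_-)}{2\gamma r^4}=\big(-\Lambda y,\ (\mu-\Lambda)\omega\big)+o(1+\mu).
\]
On the boundary of this set the leading term has norm at least $c(1+\mu)$. Here we use the previous step, the invertibility of $\Lambda$, and the absence of eigenvectors in $\partial\mathcal V$. So the left hand side has the same degree as the leading term.

Deform $\mu$ linearly into the affine function of $t$ that runs from $0$ to $2|\Lambda|$. This creates no zeros on the boundary. By the product formula and excision, the degree is up to sign that of the map $(\omega,\mu)\mapsto(\mu-\Lambda)\omega$ on $\IS^n\times[\lambda-\eta,\lambda+\eta]$, for small $\eta$. The latter degree is
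\[
\pm\big(\operatorname{sign}\det(\lambda+\eta-\Lambda)-\operatorname{sign}\det(\lambda-\eta-\Lambda)\big)=\pm2,
\]
because the multiplicity is odd. So $a=0$ for some choice of the parameters, and then $\Sigma$ solves \eqref{eq}. For this choice $\mu$ is bounded and $y=o(1)$.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{enum}
\item \emph{Condition \eqref{small} can fail by any factor.} For $k=\phi g$ one finds $A=\frac n2\,d(\Sc+n(n+3)\phi^2)$. Take a metric with $d\,\Sc(p)\ne0$, and define $\phi>0$ near $p$ by
\[
n(n+3)\phi^2=1+\Sc(p)-\Sc+\eps\rho^2 .
\]
Then $A(p)=0$ and $\Lambda=n\eps I$. The tensors $k(p)$ and $\nabla k(p)$ are non-zero and independent of $\eps$. So the left hand side of \eqref{small} tends to infinity as $\eps\to0$.

\item \emph{Every matrix occurs as $\Lambda$.} On Euclidean space let $k=\delta+\dot k$, where $\dot k$ is trace free with homogeneous quadratic entries. Then $A=-2n\diver\dot k+\cO(|x|^3)$. For fixed $i\neq j$, the choice $\dot k_{ij}=\dot k_{ji}=x_j^2/2$ gives $\diver\dot k=x_j\,dx_i$. The choice $\dot k_{ii}=-\dot k_{jj}=x_i^2/2$ gives $x_i\,dx_i$. These forms span all linear $1$-forms.

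\item \emph{Non-degeneracy cannot be dropped.} Uniqueness fails in Euclidean space with $k=0$. For existence, take the Euclidean metric and $k=\frac1n(1+x_1^3)^{1/2}\delta$. Then $A(0)=0$. A STCMC surface near $0$ would have unscaled mean curvature $H=(n^2r^{-2}+1+x_1^3)^{1/2}$. This leads to the contradiction $0=\int_\Sigma H\nu_1=\int_\Omega\partial_1H>0$.
\end{enum}

\appendix

\section{Two technical lemmas}

\begin{lemma}\label{hodge}\
\begin{enum}
\item If $Z$ is a smooth, tangent, divergence free vector field on $\IB$, then $Z_j=\partial_i\Theta_{ij}$ for a smooth antisymmetric $\Theta$ with $w_i\Theta_{ij}=0$ on $\IS^n$.
\item Let $G$ be smooth and symmetric with $\int_\IB G_{ij}\partial_i\partial_j\psi=0$ for all $\psi\in C^\infty(\IB)$. Then $G$ is the symmetric part of a matrix field whose columns are tangent and divergence free.
\end{enum}
Both constructions are linear and continuous in the $C^\infty$ topology.
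\end{lemma}

\begin{proof}
i) As $H^1(\IB)=0$, the Hodge Laplacian on $1$-forms with absolute boundary conditions is invertible. Write $Z=dd^*\xi+d^*d\xi$. Both $Z$ and $d^*d\xi$ are orthogonal to all exact forms, so $dd^*\xi=0$. Take $\Theta=-d\xi$.

ii) Test functions with compact support give $\partial_i\partial_jG_{ij}=0$. Test functions vanishing on $\IS^n$ then give $G(w,w)=0$ on $\IS^n$. Hence
\[
G'_{ij}=G_{ij}-w_i(Gw)_j+(Gw)_iw_j
\]
satisfies $w_iG'_{ij}=0$ on $\IS^n$. For $Z_j=\partial_iG'_{ij}$ and all $\psi$ we get $\int Z_j\partial_j\psi=-\int G_{ij}\partial_i\partial_j\psi=0$. So $Z$ is tangent and divergence free. With $\Theta$ from i), the field $G'-\Theta$ has the required properties.
\end{proof}

\begin{lemma}\label{linalg}
If a real square matrix $\Lambda$ has no eigenvalue in $[0,\infty)$, then there is a matrix $\Gamma$ with $\langle\Gamma x,x\rangle>0$ and $\langle\Gamma x,\Lambda x\rangle<0$ for all $x\ne0$.
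\end{lemma}

\begin{proof}
Suppose not. Then the image of the linear map $\Gamma\mapsto(\operatorname{sym}\Gamma,-\operatorname{sym}(\Lambda^T\Gamma))$ misses the open convex cone of pairs of positive definite matrices. By separation there are symmetric positive semidefinite matrices $Y_1,Y_2$, not both zero, with $\tr(\Gamma Y_1)=\tr(\Lambda^T\Gamma Y_2)$ for all $\Gamma$. This means
\[
Y_1=Y_2\Lambda^T=\Lambda Y_2 .
\]
So $Y_2\neq0$, and its range is invariant under $\Lambda$ and $Y_1$. On this range $\Lambda=Y_1Y_2^{-1}$, which is conjugate to the positive semidefinite matrix $Y_2^{-1/2}Y_1Y_2^{-1/2}$. Thus $\Lambda$ has an eigenvalue in $[0,\infty)$, a contradiction.
\end{proof}

\end{document}
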